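\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fn}{{\mathfrak n}}
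\newcommand{\e}{{\mathrm e}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Laumon local models as mirror families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laumon local model degenerates a Schubert variety in the affine Grassmannian of $GL_n$ to a quiver Grassmannian for the cyclic quiver. We show that its big cell is a mirror family in the sense of Gross and Siebert. More generally, the big cell of the Beilinson--Drinfeld Schubert variety with Iwahori level, for any sequence of fundamental coweights of $GL_n$, is the mirror family of a product of Grassmannians with an explicit anticanonical divisor. The moving points of the Beilinson--Drinfeld construction are the Novikov parameters. We describe the components of the special fiber in terms of the mirror. Finally, we construct theta bases in the spaces of sections of line bundles on all parahoric Laumon local models.
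\end{abstract}

\maketitle

\section{Introduction}
Local models describe the singularities of Shimura varieties at primes of parahoric level. In type $A$ they are degenerations of Grassmannians \cite{G01}. Laumon's generalization \cite{HN02} depends on a further integer $\omega$ and approximates Gaitsgory's central degeneration \cite{Ga01}. Feigin, Lanini and P\"utz \cite{FLP23} realized its special fibers as quiver Grassmannians $X_S(k,n,\omega)$ and found their components and cells. One motivation for their work is that for $\omega=1$ and $S=[n]$ the poset of cells is opposite to the poset of positroid varieties \cite{KLS13,HL15,FLP22}. A reversal of incidences is typical of mirror symmetry. We prove that the local model is indeed a mirror family, for every $\omega$. We work over $\bC$.

Fix $n\ge 2$ and $\bk=(k_1,\dots,k_\omega)$ with $1\le k_a<n$. Let $\cM_\bk\to\bA^\omega$ be the variety of lattice chains obtained from the standard chain by minuscule modifications of colengths $k_1,\dots,k_\omega$ at points $z_1,\dots,z_\omega$. Its restriction to the diagonal of $\bA^\omega$ is the central degeneration of a spherical Schubert variety, and all such varieties for $GL_n$ occur, up to translation. For equal $k_a$ it is the Laumon local model. The big cell $Z_\bk\subset\cM_\bk$ is the complement of $n$ determinantal divisors, and it meets every Iwahori orbit of the central fiber.

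The generic fiber of $\cM_\bk$ is a product $Y$ of $\omega$ Grassmannians. The $n$ determinants cut out an anticanonical divisor $D\subset Y$. For $\omega=1$ this is the positroid divisor; for $\omega>1$ the pair $(Y,D)$ is not a product. To such a pair the Gross--Siebert program \cite{GS22,KY23} attaches a mirror algebra $R(Y,D)$. It has a basis $\vartheta_v$ over $\bC[q_1,\dots,q_\omega]$, indexed by certain valuations $v$ on $Y$. Its structure constants are virtual numbers of rational curves, a curve of multidegree $\beta$ having weight $q^\beta$. We use the equivalent description of these numbers by broken lines \cite{AG22,AB23}, see Definition~\ref{dfn:mirror}.

\begin{theoremA}[Theorem~\ref{thm:mirror}]
There is an isomorphism $R(Y,D)\simeq\bC[Z_\bk]$ with $q_a=(-1)^{n-k_a+1}z_a$. In particular, the big cell of the Laumon local model is the mirror family of $\Gr(k,n)^\omega$, with curves weighted by their total degree.
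\end{theoremA}

Thus the coordinate ring of the big cell has a basis with nonnegative integer structure constants. This basis explains the reversal of incidences. Call a point of $Y$ \emph{extremal} if it consists of coordinate subspaces any two of which are nested.

\begin{theoremA}[Theorem~\ref{thm:components}]
There is a bijection $y\mapsto C_y$ from the extremal points of $Y$ to the components of the central fiber of $Z_\bk$ such that the ideal of $C_y$ in this fiber is spanned by those $\vartheta_v$ for which the center of $v$ does not contain $y$.
\end{theoremA}

So the larger the center of $v$, the deeper the intersections of components on which $\vartheta_v$ survives. The last result concerns the projective models $\cM_{\bk,S}$ of any parahoric level $S$, with their determinant line bundles $\cL_j$, $j\in S$.

\begin{theoremA}[Theorem~\ref{thm:sections}]
For positive integers $l_j$, a finite set of the $\vartheta_v$ gives a basis of the sections of $\bigotimes_{j\in S}\cL_j^{l_j}$ on all fibers of $\cM_{\bk,S}$ at once. Up to translation this set consists of the lattice points of $(\sum l_j)\Pi$, for a polytope $\Pi$ depending only on $\bk$.
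\end{theoremA}

Hence the two spaces whose dimensions are compared in the coherence theorem \cite{PR08,Zhu14} have a common theta basis. The equality of dimensions is an input of our proof. A different link between the two spaces is studied in \cite{Fe25}.

The closest earlier results concern $\omega=1$. The Landau--Ginzburg mirror of a Grassmannian is described in \cite{MR20}, its cluster duality is established in \cite{RW19,SW20}, and Johnston \cite{Jo25} recovers it from the Gross--Siebert construction. Lam and Templier \cite{LT24} identify it, for $q\ne0$, with the big cell used in \cite{HNY13}. To our knowledge, the identification of the degenerate fibers and the whole case $\omega>1$ are new. Generalized cluster structures on related spaces of band matrices and on cyclic symmetry loci appear in \cite{GSV19,Fr20}. Our seed is an amalgamation in the spirit of \cite{FG06}; for $k_a=1$ compare \cite{ILP19}. We rely on the theta functions of \cite{GHKK18} and on two of their properties proved in \cite{CMMM25}. The main observation is that $\bC[Z_\bk]$ is generated by $n$ theta functions once the standard Poisson bracket is allowed as an operation.

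Section~\ref{sec:models} introduces the local models, their big cells and the bracket. In Section~\ref{sec:toric} we construct a toric model of $(Y,D)$ and define the mirror algebra. Section~\ref{sec:theta} produces theta bases away from the degenerate fibers. Theorems A, B and C are proved in Section~\ref{sec:mirror}.

\section{Periodic matrices and local models}\label{sec:models}

\subsection{Basics on periodic matrices}
We consider $\bZ\times\bZ$ matrices $\xi$ with $\xi_{p+n,p'+n}=\xi_{p,p'}$ and with finitely many nonzero diagonals below the main one. We write $\xi=\xi_-+\xi_0+\xi_+$ for the strictly lower, diagonal and strictly upper parts, and $\tr\xi=\sum_{p=1}^n\xi_{p,p}$. The matrix has \emph{order at most $\kappa$} if $\xi_{p,p'}=0$ for $p'-p>\kappa$. Let $\e_{p,p'}$ be the periodic matrix units, $\sigma=\sum_{p=1}^n\e_{p,p+n}$ and $t=\sigma^{-1}$. Our algebra is then $\mathrm{Mat}_n(\bC((\sigma)))$.

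Let $\fn_-$ be the Lie algebra of strictly lower triangular matrices and $\cN$ the group of upper unitriangular ones. We grade $\bC[\cN]$ by $\deg g_{p,p'}=p'-p$ and set
\[ x_j=g_{j,j+1},\qquad j\in\bZ_n=\bZ/n\bZ. \]
The diagonal torus acts by conjugation. The weight $\wt x_j\in\bZ^n$ is $\alpha_j=\epsilon_j-\epsilon_{j+1}$, with indices modulo $n$. We denote the standard scalar product of weights by $(\ ,\ )$.

Let $b_p$, $p\in\bZ$, be the standard column vectors, so $tb_p=b_{p+n}$. We put $\Lambda_j=\mathrm{span}(b_p:p>j)$.

\subsection{The main objects}
Let $S\subset[n]$ be nonempty. A \emph{chain} is a decreasing family of subspaces $L_j\subset\Lambda_j$, $j\in S+n\bZ$, with $L_{j+n}=tL_j$.

\begin{dfn}
The convolution variety consists of $z\in\bA^\omega$ and chains $\Lambda=L^0\supset L^1\supset\dots\supset L^\omega$ such that $L^{a-1}_j/L^a_j$ has dimension $k_a$ and is killed by $t-z_a$. We define $\cM_{\bk,S}$ as its reduced image under the map remembering only $z$ and $L=L^\omega$. We put $\cL_j=\det(\Lambda_j/L_j)$ and $\cM_\bk=\cM_{\bk,[n]}$.
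\end{dfn}

If the $z_a$ are distinct and nonzero, $\Lambda_j/L_j$ splits into quotients of the spaces $\Lambda_j/(t-z_a)\Lambda_j\simeq\bC^n$. The fiber is then a product of Grassmannians and $\cL_j=\cO(1,\dots,1)$. We denote by $Y$ the fiber over the generic point, a variety over $\bK=\bC(z_1,\dots,z_\omega)$.

For a coweight $\lambda$ let $\overline{\Gr}{}^\lambda$ be the spherical Schubert variety. Let $\mathcal A_S(\lambda)$ be the admissible locus, the union of the closures of the parahoric orbits of the translations $t^{w\lambda}$, $w\in S_n$. For $S=[n]$ it has $|S_n\lambda|$ components.

\begin{prop}\label{prop:flat}
The variety $\cM_{\bk,S}$ is normal and flat over $\bA^\omega$. Its fiber over $z$ is the reduced scheme $\mathcal A_S(\lambda_0)\times\prod_{c\ne0}\overline{\Gr}{}^{\lambda_c}$, where $\lambda_c$ is the sum of the fundamental coweights $\varpi_{k_a}$ with $z_a=c$.
\end{prop}
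\begin{proof}
Call this scheme $\mathcal F_z$. Each step of the convolution variety is locally a base change of the standard local model, which is flat \cite{G01}. So the convolution variety is flat over $\bA^\omega$. The image of its fiber over $z$ is closed, contains the translation points, and is stable under the parahoric groups at the points $c$. Hence the flat limit of general fibers along any arc through $z$ contains $\mathcal F_z$.

By the coherence theorem \cite{PR08,Zhu14} and by \cite{FL06}, the Hilbert polynomial of $\mathcal F_z$ for $\bigotimes_{j\in S}\cL_j$ does not depend on $z$. So all these limits equal $\mathcal F_z$. By Zariski's main theorem the rational map from $\bA^\omega$ to the Hilbert scheme is a morphism, and the resulting flat family is $\cM_{\bk,S}$. Its fibers are reduced and its generic fiber is smooth, so it is normal by Serre's criterion.
\end{proof}

\begin{rem}\label{rem:Laumon}
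Let all $k_a=n-k$ and $z_a=\varepsilon$. We obtain chains with $(t-\varepsilon)^\omega\Lambda_j\subset L_j\subset\Lambda_j$, that is, the reduced Laumon local model. Its special fiber is all of $X_S(k,n,\omega)$. Indeed, by \cite{FLP23} the variety $X_{[n]}(k,n,\omega)$ has $\binom nk$ components, all of dimension $\omega k(n-k)$, and surjects onto $X_S(k,n,\omega)$.
\end{rem}

\subsection{The big cell}
Let $\kappa=\sum k_a$ and let $\Delta_j$ be the section $b_{j+1}\wedge\dots\wedge b_{j+\kappa}$ of $\cL_j$. The \emph{big cell} $Z=Z_\bk\subset\cM_\bk$ is the locus where no $\Delta_j$ vanishes. A chain lies in it exactly when $L_j=g\Lambda_{j+\kappa}$ for some $g\in\cN$ of order at most $\kappa$, and this $g$ is unique. Thus $Z$ is a closed subvariety of $\cN\times\bA^\omega$, homogeneous for $\deg z_a=n$. We write $Z^*$ for the open part where all $z_a\ne0$, and $U\subset Y$ for the generic fiber of $Z$.

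The point $g=1$, $z=0$ lies in every Schubert variety of the central fiber. So $Z$ is dense in the central fiber and, by loop rotation, in every fiber.

The variety $Z_k$ consists of the pairs $(g,z)$ such that $g$ has order at most $k$ and $(1-z\sigma)g^{-1}$ has order at most $n-k$. The product $\prod_aZ_{k_a}$ is the open part of the convolution variety where each $L^a$ lies in its big cell. It maps to $Z$ by $g=g^1\cdots g^\omega$. Consequently
\begin{equation}\label{eq:det}
\det g=\prod\nolimits_a(1-z_a\sigma)^{k_a}\quad\text{on }Z.
\end{equation}
Where $z_1$ differs from all other $z_a$ we can recover $L^1=L+(t-z_1)\Lambda$. So over this locus the multiplication
\begin{equation}\label{eq:fact}
Z_{k_1}\times Z_{(k_2,\dots,k_\omega)}\to Z_\bk
\end{equation}
is an open embedding.

\subsection{A biderivation}
A periodic matrix $\xi$ defines the vector field $g\mapsto g(g^{-1}\xi g)_+$ on $\cN$. For lower triangular $\xi$ this is the natural action on chains, so it is tangent to $Z$ and to its fibers. The differential of a function $f$ at $g$ has the form $g\eta\mapsto\tr(A\eta)$ with $A\in\fn_-$. Put $P=gAg^{-1}$, so that $(\xi f)(g)=\tr(P\xi)$. For two functions $f,f'$ we define
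\[ E(f,f')=-\tr(P_-P'_+)=-\sum_{1\le p\le n,\ p'>p}(\e_{p,p'}f)(\e_{p',p}f'). \]
The skew part of $E$ is the standard Poisson bracket. Since $\tr(PP')=\tr(AA')=0$, we have for weight vectors
\begin{equation}\label{eq:sym}
E(f,f')+E(f',f)=\tr(P_0P'_0)=(\wt f,\wt f')ff'.
\end{equation}
The fields acting on $f'$ are tangent to $Z$. Together with \eqref{eq:sym} this shows that $E$ induces a $\bC[z]$-linear biderivation of $\bC[Z]$. Note that $E(x_j,\cdot)=-\e_{j+1,j}$.

\begin{lem}\label{lem:gen}
The smallest $\bC[z]$-subalgebra of $\bC[Z]$ that contains all $x_j$ and is closed under $E$ is $\bC[Z]$.
\end{lem}
\begin{proof}
For $A\in\fn_-$ let $f_A(g)=\tr(Ag)$. The linear part of $E(f_A,f_{A'})$ at $g=1$ is $-\tr(A[g-1,A'])=f_{[A,A']}$. The Lie algebra $\fn_-$ is generated by the $\e_{j+1,j}$ and the central elements $t^d$, $d>0$. The function $f_{t^d}$ is the linear part of a coefficient of $\det g$. By the graded Nakayama lemma, $\bC[\cN]$ is generated by these coefficients and by the iterated values of $E$ on the $x_j$. Now use \eqref{eq:det}.
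\end{proof}

\begin{lem}\label{lem:mult}
For $g=g^1g^2$ one has $E(f,f')=E^1(f,f')+E^2(f,f')+\sum_p(\e^1_{p,p}f)(\e^2_{p,p}f')$, where the upper index shows the factor acted upon.
\end{lem}
\begin{proof}
Put $Q=g^2A(g^2)^{-1}$, so that $E^2=-\tr(Q_-Q'_+)$. The differential of $f$ along $g^1$ is given by $Q_-$. Write $P=W+V$, where $W$ and $V$ are the conjugates of $Q_-$ and $Q_0+Q_+$ by $g^1$. Then $E^1=-\tr(W_-W'_+)$, $P_-=W_-$ and $V'_0=Q'_0$. Hence
\[ E-E^1=-\tr(W_-V'_+)=-\tr(WV')+\tr(W_0Q'_0)=E^2+\tr(W_0Q'_0).\qedhere \]
\end{proof}

\begin{lem}\label{lem:nondeg}
Consider a fiber of $Z$ over a point whose nonzero coordinates are distinct. The form $E$ is nondegenerate on its cotangent space at a general point of each component. If no coordinate is zero, this holds at all points.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:flat}, the fiber is smooth at these points and $\fn_-$ spans its tangent space. Suppose $E(f,\cdot)=0$ at $g$. This says that $g^{-1}P_-g$ is lower triangular. Then $g^{-1}(P_0+P_+)g=A-g^{-1}P_-g$ is both upper and lower triangular, so it equals $P_0$. Thus $P_-$ is conjugate to $A-P_0$. Both lie in $\mathrm{Mat}_n(\bC[t])$, and comparing characteristic polynomials at $t=0$ gives $P_0=0$. Hence $P=P_-$, and $\xi f=0$ at $g$ for all $\xi\in\fn_-$.
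\end{proof}

\section{The toric model}\label{sec:toric}
From now on $q_a=(-1)^{n-k_a+1}z_a$.

\subsection{One factor}
Let $H=[k]\times[n-k]$. The box $(r,s)$ has \emph{color} $\col(r,s)=n-k+r-s$. Put $y_j(c)=1+c\,\e_{j,j+1}$ and
\[ \bar g=\prod\nolimits_{h\in H}y_{\col h}(c_h)\in GL_n,\qquad c_h\in\bC^*. \]
The boxes are taken in lexicographic order; any linear extension of the componentwise order gives the same product. The word is reduced, so $\bar g$ determines the $c_h$ \cite{BFZ96}. A \emph{ribbon} is a path of boxes from $(1,n-k)$ to $(k,1)$ with steps $(1,0)$ and $(0,-1)$.

\begin{lem}\label{lem:chart}
There is an open embedding $(\bC^*)^H\times\bC^*\to Z_k^*$, $(c,z)\mapsto(\bar g+g_1\sigma,z)$. In this chart
\[ x_j=\sum_{\col h=j}c_h\quad(j\ne0),\qquad x_0=q\sum_{\gamma\ \mathrm{ribbon}}\ \prod_{h\in\gamma}c_h^{-1}. \]
The product of the $c_h$ along any row or column of $H$ is a unit on $Z_k^*$.
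\end{lem}
\begin{proof}
Grouping the factors by rows and by columns shows that $\bar g$ has order at most $k$ and $\bar g^{-1}$ has order at most $n-k$. Let $B$ be the upper right block of size $n-k$ in $\bar g$, and $C$ the upper right block of size $k$ in $\bar g^{-1}$. Both are lower triangular. Up to sign, their diagonal entries are the column and row products. Let $g_1$ and $g_1'$ have lower left blocks $-zC^{-1}$ and $-zB^{-1}$, and zeros elsewhere. Then $g_1g_1'=0$ and $\bar gg_1'+g_1\bar g^{-1}=-z$. The second identity is immediate on the complementary subspaces $\mathrm{span}(b_{n-k+1},\dots,b_n)$ and $\bar g\,\mathrm{span}(b_{k+1},\dots,b_n)$. So
\[ (\bar g+g_1\sigma)(\bar g^{-1}+g_1'\sigma)=1-z\sigma, \]
with factors of order at most $k$ and $n-k$. We get an injective map between smooth irreducible varieties of equal dimension, hence an open embedding. The top diagonals of $g$ and $(1-z\sigma)g^{-1}$ multiply to $-z$, which gives the units.

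Finally $x_0=z(B^{-1})_{n-k,1}=q\,\Phi/\prod_hc_h$, where $\Phi$ is the minor of $\bar g$ with rows $[1,n-k]$ and columns $\{1\}\cup[k+1,n-1]$. By Lindstr\"om's lemma, $\Phi$ is the sum of $\prod_{h\notin\gamma}c_h$ over all ribbons $\gamma$.
\end{proof}

\subsection{The seed}
Now let $H$ be the disjoint union of the rectangles $H_1,\dots,H_\omega$, in this order. The product of the charts is a torus with character lattice $M=\bZ^H\oplus\bZ^\omega$. We write $X^u$ for characters and denote the basis vectors by $h$ and $q_a$, so $X^h=c_h$. The generic fiber $T$ of this torus is open in $U$. Let $x_j^a$ be the function $x_j$ of the $a$-th factor; then $x_j=\sum_ax_j^a$.

\begin{lem}
One has $E(X^u,X^{u'})=E(u,u')X^{u+u'}$ for the bilinear form on $M$ that vanishes when either argument is in $\bZ^\omega$ and satisfies
\[ E(h,h)=1,\qquad E(h,h')=(\alpha_{\col h},\alpha_{\col h'}),\quad E(h',h)=0\quad\text{if $h$ precedes $h'$.} \]
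\end{lem}
\begin{proof}
If $f,f'$ depend only on the constant term $\bar g$, then $P,P'\in\mathrm{Mat}_n(\bC[[\sigma]])$ and $E(f,f')(g)=E(f,f')(\bar g)$. At the point $y_j(c)$ the definition gives $E=c^2\partial_c\otimes\partial_c$. Now apply Lemma~\ref{lem:mult}.
\end{proof}

We enlarge $M$ to $\widetilde M=M\oplus\bigoplus_a\bZ\rho_a$. We put $E(\rho_a,q_b)=-E(q_b,\rho_a)=1$ for $b\le a$, and all other new values are zero. The first formula of the lemma extends $E$ to $\bC(\widetilde M)$. The pairing $\la u,u'\ra=-E(u,u')$ is unimodular on $\widetilde M$ and on $\bZ^H$.

We single out two exponents $u^\pm_{a,j}$ of $x_j^a$. For $j\ne0$, let $u^+_{a,j}$ be the last and $u^-_{a,j}$ the first box of color $j$ in $H_a$. Let $u^+_{a,0}$ and $u^-_{a,0}$ correspond to the ribbons through the first and through the last box of $H_a$, respectively.

\begin{dfn}
The set $I$ and the vectors $m_i\in M$, $i\in I$, are as follows.
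\begin{itemize}
\item A \emph{face} $i$ is a pair of boxes $h=(r,s)$, $h^+=(r+1,s+1)$ of one rectangle. Here $m_i=h-h^+$.
\item For $i=(a,j)$ with $1\le a<\omega$ and $j\in\bZ_n$ we put $m_i=u^+_{a,j}-u^-_{a+1,j}$.
\end{itemize}
We set $\nu_i=\la m_i,\cdot\ra\in\widetilde M^*$.
\end{dfn}

Thus $|I|=|H|+\omega-n$. The $m_i$ have weight zero, so $\nu_i=-\la\cdot,m_i\ra$ by \eqref{eq:sym}, and the matrix $\nu_i(m_l)$ is skew-symmetric. The vector $m_{(a,0)}$ has $\bZ^\omega$-component $q_a-q_{a+1}$, and the other $m_i$ are differences of consecutive boxes of equal color. Hence the $m_i$ are part of a basis of $\widetilde M$, the $\nu_i$ are part of a basis of $\widetilde M^*$, and $\nu_i(\rho_a)=\delta_{i,(a,0)}$. So we have a cluster seed of full rank. The $\bZ^H$-components of the $m_i$ are distinct and primitive, hence so are the restrictions of the $\nu_i$ to $\bZ^H$.

As in \cite{GHK15}, each $i$ defines a divisor $F_i$ over the torus. Choose monomial coordinates $x,y,w_1,w_2,\dots$ with $y=X^{m_i}$, such that $\nu_i$ is $1$ on $x$ and $0$ on the others. Then $F_i$ is the divisor $x=0$ in the coordinates $x$, $x'=(1+y)/x$, $w_1,w_2,\dots$. The ring
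\[ \cU=\{f\in\bC[\widetilde M]:\ \ord_{F_i}f\ge0\text{ for all }i\} \]
is the upper cluster algebra of the seed \cite{BFZ05}.

\begin{lem}\label{lem:regular}
The biderivation $E$ and the functions $x_j$ are regular along every $F_i$.
\end{lem}
\begin{proof}
Poles of $E$ could only occur in $E(x',w_l)$, $E(w_l,x')$ and $E(x',x')$. They are absent because $E(y,w_l)=E(w_l,y)=E(y,y)=0$ and $E(x,y)=-E(y,x)$.

For $x_j$ it suffices to show that its exponents with $\nu_i<0$ come in pairs $u,u+m_i$ with $\nu_i(u)=-1$. For a face, $\nu_i$ is $-1$ on $h$ and $h^+$, is $1$ on the side boxes $(r,s+1)$ and $(r+1,s)$, and is $0$ on all other boxes. This settles $j\ne0$. A ribbon through a side box contains exactly one of $h,h^+$. So its exponent has $\nu_i<0$ only if it contains both side boxes. Then $\nu_i=-1$, and exchanging $h$ and $h^+$ gives the pairing.

Next we compute $E(u^+_{a,j},\cdot)$ on $H_a$. For $j\ne0$ it is $1$ on the box $u^+_{a,j}$, is $-1$ on the box covering it (if there is one), and is $0$ elsewhere. A ribbon through the second box contains the first. For $j=0$ it is $-1$ on $(1,1)$ and $0$ elsewhere. So for an exponent $u$ of $x^a_{j'}$ we get
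\begin{equation}\label{eq:ineq}
E(u^+_{a,j},u)=1\ \text{ if }u=u^+_{a,j},\qquad E(u^+_{a,j},u)\le0\ \text{ otherwise}.
\end{equation}
Rotating the rectangle by a half turn gives the same statement for $E(u,u^-_{a+1,j})$ in the factor $a+1$. By \eqref{eq:sym}, $\nu_{(a,j)}$ equals $-E(u^+_{a,j},\cdot)$ on $H_a$, equals $-E(\cdot,u^-_{a+1,j})$ on $H_{a+1}$, and vanishes on the other rectangles. So the only exponents with $\nu_{(a,j)}<0$ are $u^+_{a,j}$ and $u^-_{a+1,j}$, and they form a pair.
\end{proof}

\subsection{Divisors}
A linear form $\nu$ on a lattice defines the \emph{monomial valuation} $\val_\nu$, the minimum of $\nu$ on the exponents of a Laurent polynomial. We identify $N=\mathrm{Hom}(\bZ^H,\bZ)$ with the set of monomial valuations of $\bK(Y)$. The map
\[ \pi:M\to N,\qquad u\mapsto\la u,\cdot\ra, \]
is onto with kernel $\bZ^\omega$. Let $\Omega=\bigwedge_hd\log c_h$. Since $\det E=\Omega^{-2}$, the form $\Omega$ generates the relative canonical bundle at all points covered by Lemma~\ref{lem:nondeg}.

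\begin{prop}\label{prop:divisors}
\begin{enumerate}[label=(\roman*)]
\item The prime divisors of $Y$ outside $T$ are the $F_i$, which meet $U$, and $n$ divisors $D_j$ with monomial valuations $\pi(u^+_{\omega,j})$.
\item One has $D_j=\mathrm{div}\,\Delta_{j-\kappa}$, and $D=\sum D_j$ is anticanonical.
\item Put $G_a=F_{(a,0)}$ for $a<\omega$ and $G_\omega=D_0$. Then $G_a$ has class $\cO(1,\dots,1,0,\dots,0)$, with $a$ ones.
\item $\bC[Z^*]=\cU\cap\bC[M]$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:gen} and \ref{lem:regular} we have $\bC[Z^*]\subset\cU$. So $T\to U$ extends to the generic point of $F_i$. The form $\Omega$ generates the canonical bundle there and on $U$. Hence this birational map is a local isomorphism, and $F_i$ is a divisor of $U$.

Now append one more entry to $\bk$. On $\bK(Y)$ the valuation of the new divisor $F_{(\omega,j)}$ is the monomial valuation $\pi(u^+_{\omega,j})$, since $1+X^{m_{(\omega,j)}}$ divides no nonzero polynomial in the old variables. This valuation is nontrivial, so $F_{(\omega,j)}$ is the pullback of a prime divisor $D_j$ of $Y$. By \eqref{eq:ineq}, $x_{j'}$ has a pole along $D_j$ exactly when $j'=j$. So the $D_j$ are distinct and lie outside $U$. The number of prime divisors outside $T$ is $\dim T+\mathrm{rk}\Pic Y=|I|+n$. This proves (i).

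The divisor of $\Omega$ is therefore $-D$, and $D$ has class $\cO(n,\dots,n)$. The shift $b_p\mapsto b_{p+1}$ acts on $Y$, trivially on $\Pic Y$. It permutes the $x_j$ cyclically, hence also the $D_j$. So each $D_j$ has class $\cO(1,\dots,1)$. By Cramer's rule $x_j$ is regular where $\Delta_{j-\kappa}\ne0$, and (ii) follows. Applying this to $(k_1,\dots,k_a)$ gives (iii).

For (iv), recall that $Z^*$ is normal. Its horizontal divisors outside the torus are the $F_i$. Its fibers are irreducible and dominated by the fibers of the torus, so a Laurent polynomial has no pole along a vertical divisor.
\end{proof}

\subsection{The mirror algebra}
By Proposition~\ref{prop:divisors}, up to codimension two $U$ is obtained from a toric variety by blowing up the hypersurfaces $1+X^{m_i}=0$ in the divisors $\pi(m_i)$ and removing the strict transform of the boundary. Consider the consistent scattering diagram in $N_\bR$ with initial walls $m_i^\perp$ and functions $1+t_i\mathsf X^{\pi(m_i)}$. Counting pairs of broken lines gives its structure constants $c(v,v',d)\in\bN$. Here $v,v'\in N$, $d\in\bN^I$ is the exponent of the $t_i$, and the output is
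\[ v''=v+v'+\sum\nolimits_id_i\,\pi(m_i). \]
For a divisor $G$ on $Y$, let $v(G)$ be the value of $v$ on a local equation of $G$ at the center of $v$. We define a curve class $\beta=\beta(v,v',d)\in\bZ^\omega$ by
\begin{equation}\label{eq:beta}
\beta\cdot G=v(G)+v'(G)-v''(G)+\sum\nolimits_id_i\ord_{F_i}G
\end{equation}
for all $G$ supported outside $T$. The right side vanishes on principal divisors. It is the degree of $G$ on a curve with contact orders $v,v',-v''$ along $D$ that meets each $F_i$ in $d_i$ points.

\begin{dfn}\label{dfn:mirror}
The mirror algebra is $R(Y,D)=\bigoplus_{v\in N}\bC[q_1,\dots,q_\omega]\,\vartheta_v$ with the product
\[ \vartheta_v\vartheta_{v'}=\sum_{d\in\bN^I}c(v,v',d)\,q^{\beta(v,v',d)}\,\vartheta_{v''}. \]
\end{dfn}

It is part of Theorem~\ref{thm:mirror} that this sum is finite and involves only $\beta\in\bN^\omega$. By \cite{AG22,AB23}, the numbers $c(v,v',d)$ are the punctured Gromov--Witten invariants defining the Gross--Siebert mirror of the blow-up above. The proofs below use only Definition~\ref{dfn:mirror}.

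\section{Theta functions}\label{sec:theta}

\subsection{Background}
Mutation at $i$ passes to the torus with characters $X'^u=X^u(1+X^{m_i})^{-\nu_i(u)}$, with
\begin{equation}\label{eq:mut}
m_i'=-m_i,\qquad m'_l=m_l+\max(\nu_i(m_l),0)\,m_i\quad(l\ne i),
\end{equation}
and $\nu'_l=\la m'_l,\cdot\ra$ for all $l$. It preserves $\cU$ and the divisors $F_l$, $l\ne i$. Any substitution $X^u\mapsto X^u\phi(X^m)^{\la m,u\ra}$, with $m$ in the span of the $m_i$, preserves $E$, because $\la m,\cdot\ra=-\la\cdot,m\ra$. This applies to mutations and to wall-crossings.

The seeds $(m_i,\nu_i)$ and $(-m_i,\nu_i)$ have the same mutated tori. Let $\theta^+_u$ and $\theta^-_u$, $u\in\widetilde M$, be their theta functions, expanded in the positive chamber. Let $\Theta^\pm$ be the set of $u$ for which $\theta^\pm_u$ is a Laurent polynomial. We use four facts. The first two are from \cite[Theorem~0.3 and \S7]{GHKK18}, and the last two form \cite[Theorem~1.1]{CMMM25}.
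\begin{enumerate}[label=(T\arabic*)]
\item The series $X^{-u}\theta^\pm_u$ lies in $\bN[[X^{\pm m_i}]]$ and has constant term $1$. If all $\nu_i(u')=0$, then $\theta^\pm_{u+u'}=X^{u'}\theta^\pm_u$. The set $\Theta^\pm$ is a monoid, and its theta functions form a basis of a subalgebra $\cT^\pm\subset\cU$.
\item An element of $\cU$ that is a character of some mutated torus is a theta function.
\item (Valuative independence.) The value of a monomial valuation on an element of $\cT^\pm$ is the minimum of its values on the theta functions occurring in that element.
\item (Reciprocity.) For $u\in\Theta^+$ and $u'\in\Theta^-$ one has $\val_{\la\cdot,u'\ra}\theta^+_u=\val_{\la u,\cdot\ra}\theta^-_{u'}$.
\end{enumerate}
For (T4), note that $u'\mapsto\la\cdot,u'\ra$ identifies $(-m_i,\nu_i)$ with the chiral dual seed $(\nu_i,m_i)$ of \cite{CMMM25}.

\begin{lem}\label{lem:closed}
The algebras $\cT^\pm$ are closed under $E$.
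\end{lem}
\begin{proof}
To any finite order, the coefficient of $\theta_w$ in a formal function is the coefficient of $X^w$ in its expansion at a generic point near $w$; see the proof of \cite[Proposition~6.4]{GHKK18}. Wall-crossings preserve $E$. So the expansion of $E(\theta_u,\theta_{u'})$ is obtained by applying $E$ to the expansions of $\theta_u$ and $\theta_{u'}$. These have nonnegative coefficients. Hence $\theta_w$ can occur in $E(\theta_u,\theta_{u'})$ only if it occurs in $\theta_u\theta_{u'}$.
\end{proof}

\subsection{The generators}
\begin{prop}\label{prop:xj}
One has $x_j=\theta^+_{u^+_{\omega,j}}=\theta^-_{u^-_{1,j}}$ for all $j\in\bZ_n$.
\end{prop}
\begin{proof}
By (T2) and Lemma~\ref{lem:regular} it suffices to turn $x_j$ into a character by mutations. The indices are then read off from (T1).

\emph{Step 1.} Call $X^{u_0}+\dots+X^{u_d}$ a \emph{string} if each $u_l-u_{l-1}$ is one of the $m_i$, and $E(u_l,u_{l'})$ is $0$, $1$, $2$ for $l<l'$, $l=l'$, $l>l'$, respectively. The form $\la u_1-u_0,\cdot\ra$ is $-1$ on $u_0,u_1$ and $0$ on the other $u_l$. So mutation at $u_1-u_0$ gives the string $X'^{u_0}+X'^{u_2}+\dots+X'^{u_d}$, and $d$ mutations give a character. For $j\ne0$ the function $x_j$ is a string, with the boxes listed from last to first.

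\emph{Step 2.} We show that mutations at faces of one rectangle turn the minor $\Phi$ of Lemma~\ref{lem:chart} into a character. Let $H'$ be a lower set of the rectangle, $\bar g_{H'}$ the corresponding partial product, and $h_0$ a maximal box of $H'$, of color $j$. Order $H'$ so that $h_0$ is last. Let $h_0,\dots,h_d$ be its boxes of color $j$ from last to first, and $\tau_l=c_{h_0}+\dots+c_{h_l}$. Perform Step 1 on the string $\tau_d$. The $s$-th mutation uses the form that is $-1$ on $h_0,h_s$, is $-2$ on $h_1,\dots,h_{s-1}$, is $1$ on the boxes of color $j\pm1$ between $h_s$ and $h_0$, and is $0$ elsewhere. So the coordinates that change are
\[ c'_{h_0}=\tau_d,\qquad c'_{h_l}=c_{h_l}\frac{\tau_d^2}{\tau_l\tau_{l-1}}\quad(l\ge1),\qquad c'_h=c_h\frac{\tau_l}{\tau_d}, \]
where $h$ has color $j\pm1$ and lies between $h_{l+1}$ and $h_l$. By \eqref{eq:mut}, the face vectors of $H'$ of the other colors do not change. The vector $h_0-h_s$ created by the $s$-th mutation becomes $h_{s+1}-h_s$ at the next one and then stays fixed. So the new seed contains all face vectors of $H'\setminus h_0$, and we can iterate.

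Let $y_j^-$ be the transpose of $y_j$ and let $\dot s_j$ be the usual lift of the simple reflection. The $2\times2$ identities
\begin{gather*}
y_j(c)\dot s_j=y_j^-(\tfrac1c)\,\alpha_j^\vee(c)\,y_j(-\tfrac1c),\\
y_j(c)\,y_j^-(\tfrac1\tau)=y_j^-(\tfrac1{\tau+c})\,y_j(\tfrac{c(\tau+c)}\tau)\,\alpha_j^\vee(\tfrac{\tau+c}\tau)
\end{gather*}
give
\[ \bar g_{H'}(c)\,\dot s_j=y_j^-(1/\tau_d)\ \bar g_{H'\setminus h_0}(c')\ \alpha_j^\vee(c'_{h_0})\ y_j(-1/c_{h_0}). \]
In this way remove all boxes $(r,s)$ with $r,s\ge2$, and let $\dot w$ be the product of the reflections used. This product is reduced. Therefore $\bar g\dot w$ is a product of a lower unitriangular matrix, a diagonal matrix of characters of the final torus, and an upper unitriangular matrix. Its leading principal minor of size $n-k$ is $\pm\Phi$, since $w[1,n-k]=\{1\}\cup[k+1,n-1]$. So $\Phi$ is a character; the sign is fixed by positivity. The monomial $\prod_hc_h$ is killed by all face forms and remains a character.

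\emph{Step 3.} Apply Step 2 to every rectangle. This does not affect the coordinates of the other rectangles, so now $x_0^a=X'^{u_a}$ for all $a$. Along $F_{(a,0)}$ the functions $x_0^a$ and $x_0^{a+1}$ have simple poles and their sum is regular. Hence $X'^{u_a-u_{a+1}}$ is constant on this divisor, and $u_a-u_{a+1}$ is a multiple of $m'_{(a,0)}$. The $\bZ^\omega$-components show that they are equal. Each $u_a$ has weight $\alpha_0$ and lies in the $a$-th factor. So $X'^{u_\omega}+\dots+X'^{u_1}$ is a string, and Step 1 applies.
\end{proof}

\subsection{The theta basis}
\begin{prop}\label{prop:FG}
For either sign, the $\theta^\pm_u$ with $u\in M$ form a basis of $\bC[Z^*]$. Moreover, $\rho_a+M\subset\Theta^\pm$ for all $a$.
\end{prop}
\begin{proof}
Lemmas~\ref{lem:gen} and \ref{lem:closed} and Proposition~\ref{prop:xj} give $\bC[Z^*]\subset\cT^\pm$. By Proposition~\ref{prop:divisors}(iv), $\bC[Z^*]$ is thus spanned by the $\theta^\pm_u$ with $u\in M\cap\Theta^\pm$. Also $\rho_a\in\Theta^\pm$ by (T2). It remains to prove $M\subset\Theta^\pm$. We treat $\Theta^+$; for $\Theta^-$ one reverses the order of the factors and of the boxes.

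Order $M$ lexicographically by factors, the first being the most significant. Within a factor, compare first the degrees and then the coefficients of the boxes, starting with the first box. All $m_i$ are positive for this order. By (T1), the smallest exponent of a nonzero element of $\bC[Z^*]$ lies in $\Theta^+$. We show that every $u\in M$ is such an exponent.

Let $\omega=1$ and let $J\subset H$ be an upper set. The minor of $\bar g$ on the last $n-k$ columns that corresponds to $J$ is a sum over subwords. One of them is $J$, and the others arise by moving boxes of $J$ back along diagonals. So its smallest exponent is the indicator function of $J$. Any $u\in\bZ^H$ becomes a sum of such functions after adding a large multiple of $(r,s)\mapsto r+s$. The latter is the exponent of a unit by Lemma~\ref{lem:chart}, and $q$ is a unit as well. Note that the functions used are homogeneous.

In general put $\bk'=(k_2,\dots,k_\omega)$. The map \eqref{eq:fact} is an open embedding near $\{(1,0)\}\times Z^*_{\bk'}$. The image of this subvariety is closed in the affine variety $Z\cap\{z_2\cdots z_\omega\ne0\}$. So for homogeneous $f_1\in\bC[Z_{k_1}]$ and any $f'\in\bC[Z^*_{\bk'}]$, some $f\in\bC[Z^*]$ equals $f_1f'$ up to terms of higher degree in the first factor. Its smallest exponent is that of $f_1f'$. Since $q_1$ is a unit, we conclude by induction.
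\end{proof}

\section{The mirror theorem}\label{sec:mirror}

\subsection{Extension over the degenerate fibers}
For a nonempty $J\subset[\omega]$, let $Z_J\subset Z$ be given by $q_b=0$, $b\in J$. It is reduced by Proposition~\ref{prop:flat}, and $Z\to\bA^\omega$ is smooth at the generic point of each component $C$ of $Z_J$. Let $\ord_C$ be the order of vanishing along $C$. It is $1$ on $q_b$ for $b\in J$, and $0$ on the other $q_b$.

\begin{lem}\label{lem:basis}
The valuations $\ord_C$ are monomial. For each $v\in N$ there is $u(v)\in\pi^{-1}(v)$ such that the $\theta^+_{u(v)}$ form a $\bC[q]$-basis of $\bC[Z]$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:nondeg}, $\Omega$ generates the relative canonical bundle at the generic point of $C$. So the invariant form $\Omega\wedge\bigwedge_bd\log q_b$ has a pole along the divisor obtained by blowing up $C$. The divisors with this property are the toric ones.

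Since $Z$ is normal, $\bC[Z]$ is cut out of $\bC[Z^*]$ by the conditions $\ord_C\ge0$, where $C$ runs over the components of the $Z_{\{a\}}$. By Proposition~\ref{prop:FG} and (T3) it is spanned by theta functions. By (T1), the conditions for $Z_{\{a\}}$ bound the $a$-th coordinate on each coset of $\bZ^\omega$ from below. So the allowed indices in $\pi^{-1}(v)$ form a set $u(v)+\bN^\omega$.
\end{proof}

We compute $u(v)$ by viewing the functions $\theta^-$ as sections on $Y$. For $u'\in\rho_a+M$ put $f_{u'}=X^{-\rho_a}\theta^-_{u'}\in\bK(Y)$, and let
\[ \Xi_a=\{u'\in\rho_a+M:\ \val_{\la\cdot,u'\ra}x_j\ge0\text{ for all }j\}. \]

\begin{lem}\label{lem:bpf}
The function $f_{u'}$ is a section of $\cO_Y(G_a)$ if and only if $u'\in\Xi_a$. These sections generate $\cO_Y(G_a)$.
\end{lem}
\begin{proof}
Since $\theta^-_{u'}\in\cU$ and $\nu_i(\rho_a)=\ord_{F_i}G_a$, the function $f_{u'}$ is a section over $U$. Along $D_j$, Proposition~\ref{prop:xj} and (T4) give
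\[ \ord_{D_j}f_{u'}+\ord_{D_j}G_a=\val_{\la u^+_{\omega,j},\cdot\ra}\theta^-_{u'}=\val_{\la\cdot,u'\ra}x_j. \]
This proves the first claim. By (T3), the $\bK$-span $V$ of these sections is the intersection of $H^0(Y,\cO(G_a))$ with the span of all $f_{u'}$. It contains $f_{\rho_a}=1$.

Consider the operators
\[ \partial_jf=X^{-\rho_a}E(x_j,X^{\rho_a}f)=-\e_{j+1,j}f-\delta_{j,0}(x_0^1+\dots+x_0^a)f. \]
They preserve the span of all $f_{u'}$ by Lemma~\ref{lem:closed}. They also preserve the sheaf $\cO(G_a)$. To see this, append an entry to $\bk$, which does not change $\partial_j$ on $\bK(Y)$. Every prime divisor of $Y$ outside $T$ then pulls back to some $F_i$, and $f$ is a section along it exactly when $X^{\rho_a}f$ is regular along $F_i$. So Lemma~\ref{lem:regular} applies.

Thus $V$ is stable under the $\partial_j$, and its base ideal is stable under the vector fields $\e_{j+1,j}$. The Lie algebra they generate contains $t\,\mathfrak{sl}_n[t]$, which acts transitively on $Y$. Hence the base locus is empty.
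\end{proof}

\begin{thm}\label{thm:mirror}
The sums in Definition~\ref{dfn:mirror} are finite and involve only $\beta\in\bN^\omega$. The map $\vartheta_v\mapsto\theta^+_{u(v)}$ is an isomorphism of $\bC[q]$-algebras $R(Y,D)\simeq\bC[Z_\bk]$.
\end{thm}
\begin{proof}
We claim that
\begin{equation}\label{eq:key}
\la u(v),\rho_a\ra=v(G_a)\qquad\text{for all }v\text{ and }a.
\end{equation}
By (T4), for $u'\in\Xi_a$ we have
\begin{equation}\label{eq:rec}
\val_{\la\cdot,u'\ra}\theta^+_{u(v)}=\la u(v),\rho_a\ra+v(f_{u'}).
\end{equation}
By Lemma~\ref{lem:bpf} the minimum of $v(f_{u'})$ over $\Xi_a$ is $-v(G_a)$. So we must show that the minimum of the left side is zero.

The valuation $\val_{\la\cdot,u'\ra}$ is nonnegative on the $x_j$ and the $q_b$. Every monomial valuation satisfies $\val E(f,f')\ge\val f+\val f'$. By Lemma~\ref{lem:gen} it is nonnegative on $\bC[Z]$.

On the other hand, the basis element $\theta^+_{u(v)}$ is nonzero on the reduced scheme $Z_{[a]}$. So $\ord_C\theta^+_{u(v)}=0$ for some component $C$ of $Z_{[a]}$. The valuation $\ord_C$ is monomial and $\ord_Cq_b=\la q_b,\rho_a\ra$. By unimodularity on $\bZ^H$ it equals $\val_{\la\cdot,u'\ra}$ for some $u'\in\rho_a+M$. Since it is nonnegative on the $x_j$, we have $u'\in\Xi_a$. This proves \eqref{eq:key}.

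Now $\nu_i(u)=-\pi(u)(m_i)$ for $u\in M$. So $\pi$ carries the walls and broken lines defining the $\theta^+_u$, $u\in M$, to those of the diagram in $N_\bR$, as in \cite[\S7.2]{GHKK18}. Therefore
\[ \theta^+_{u(v)}\theta^+_{u(v')}=\sum_dc(v,v',d)\,\theta^+_{u(v)+u(v')+\sum d_im_i}. \]
The sum is finite by Proposition~\ref{prop:FG}. The index on the right is $u(v'')+\beta$ for some $\beta\in\bZ^\omega$. The product lies in $\bC[Z]$, so $\beta\in\bN^\omega$ whenever $c(v,v',d)\ne0$. Pairing with $\rho_a$ and using \eqref{eq:key}, we get
\[ \beta_1+\dots+\beta_a=v(G_a)+v'(G_a)-v''(G_a)+\sum\nolimits_id_i\ord_{F_i}G_a. \]
By Proposition~\ref{prop:divisors}(iii), $\beta$ is the class defined in \eqref{eq:beta}.
\end{proof}

From now on we write $\vartheta_v=\theta^+_{u(v)}$. By \eqref{eq:key}, the theta function of the divisor $D_j$ is $x_j$.

\begin{example}
Let $n=2$ and $\bk=(1,1)$. Then $Y=\bP^1\times\bP^1$, and $D$ consists of two curves of bidegree $(1,1)$ meeting in two points. The big cell is given by
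\[ x_0x_1=g_{1,3}+g_{2,4}+q_1+q_2,\qquad g_{1,3}\,g_{2,4}=q_1q_2. \]
The functions $g_{1,3}$ and $g_{2,4}$ correspond to the blow-ups of the two points. The terms $q_1$ and $q_2$ count the rulings through a general point. The term $q_1q_2$ counts the member of the pencil spanned by $D_0$ and $D_1$ through that point.
\end{example}

\begin{rem}
For $\omega=1$ the local model is defined over $\bZ[z]$, and it is flat by \cite{G01}. Modulo any prime its big cell is integral and dominated by the torus. So its coordinate ring is $\bC[Z]\cap\bZ[M]$, which by (T1) is the $\bZ[q]$-span of the $\vartheta_v$. Thus the big cell of the $p$-adic Iwahori local model is the mirror family of the Grassmannian at $q=\pm p$.
\end{rem}

\subsection{Irreducible components}
\begin{thm}\label{thm:components}
There is a bijection $y\mapsto C_y$ from the extremal points of $Y$ to the components of the central fiber $Z_{[\omega]}$ such that the ideal of $C_y$ in $\bC[Z_{[\omega]}]$ is spanned by the $\vartheta_v$ for which the center of $v$ does not contain $y$.
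\end{thm}
\begin{proof}
As above, a component $C$ has $\ord_C=\val_{\la\cdot,u'\ra}$ with $u'\in\Xi_\omega$. Let $\eta_C$ be the section $f_{u'}$ of $\cO(1,\dots,1)$. It is a weight vector, because the $m_i$ have weight zero. By \eqref{eq:key} and \eqref{eq:rec},
\[ \ord_C\vartheta_v=v(\mathrm{div}\,\eta_C). \]
By (T3), the ideal of $C$ is thus spanned by the $\vartheta_v$ such that $\eta_C$ vanishes on the center of $v$.

Each extremal point $y$ is the limit of a general point of $Y$ under a regular cocharacter of the diagonal torus. This cocharacter defines $v\in N$ with center $y$. Since $\vartheta_v$ is nonzero on some $C$, we have $\eta_C(y)\ne0$. Up to a scalar, the only weight vector not vanishing at $y$ is the product of the Pl\"ucker coordinates of $y$. So distinct points give distinct components. Both sets have $|S_n\lambda|$ elements, where $\lambda=\sum\varpi_{k_a}$, and we get a bijection.

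The cocharacter contracts the locus $\eta_{C_y}\ne0$ to $y$. Centers of monomial valuations are closed and torus-stable. So such a center meets this locus if and only if it contains $y$.
\end{proof}

\subsection{Parahoric models}
\begin{thm}\label{thm:sections}
Let $l_j>0$ for $j\in S$ and $l_j=0$ for $j\in[n]\setminus S$, and put $\cL=\bigotimes_j\cL_j^{l_j}$. The sections
\[ \vartheta_v\prod\nolimits_j\Delta_j^{l_j},\qquad\text{where }\ \ord_{D_{j+\kappa}}\vartheta_v\ge-l_j\ \text{ for all }j\in[n], \]
form a $\bC[q]$-basis of $H^0(\cM_{\bk,S},\cL)$. They restrict to a basis of the sections of $\cL$ on every fiber, in particular on $X_S(k,n,\omega)$ when all $k_a=n-k$. There is a rational polytope $\Pi\subset N_\bR$, depending only on $\bk$, such that the set of these $v$ is a translate of $N\cap(\sum l_j)\Pi$.
\end{thm}
\begin{proof}
The projection $\cM_\bk\to\cM_{\bk,S}$ is a proper birational map of normal varieties, so both have the same sections of $\cL$. As $Z$ is dense in every fiber, the divisor of $\Delta_j$ on $\cM_\bk$ is the closure of $D_{j+\kappa}$. The valuations of the $D_j$ are monomial and vanish on the $q_a$. The first claim now follows from Lemma~\ref{lem:basis} and (T3).

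By Proposition~\ref{prop:flat} each fiber is a product of unions of Schubert varieties. The ample bundle $\cL$ has no higher cohomology on it, by Frobenius splitting (see \cite{PR08,Zhu14}). So taking sections commutes with base change.

By (T4) and Proposition~\ref{prop:FG}, $\ord_{D_j}\vartheta_v$ is a minimum of finitely many integral linear functions of $v$. Let $\Pi$ be the polyhedron given by the inequalities for $(l_j)=(1,0,\dots,0)$. It contains $0$ and has finitely many lattice points, so it is bounded. The ratios $\Delta_j/\Delta_1$ are units on $Z^*$. Up to scalars they are therefore monomials killed by all $\nu_i$. By (T1), multiplication by them translates the indices of theta functions. This identifies the index set for $(l_j)$ with the one for $(\sum l_j,0,\dots,0)$.
\end{proof}

\end{document}
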